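\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Majorizations between matrix means]{A short proof of the
majorizations between the Cartan, log Euclidean and Wasserstein means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan mean of positive definite matrices is log majorized by the
log Euclidean mean, and the latter is weakly log majorized by the
Wasserstein mean. We derive each statement in a few lines from the
equation satisfied by the mean. The same method proves a conjecture of
Bhatia, Jain and Lim on the power mean of order $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{P}$ for the set of positive definite complex matrices
of order $n$, and $X\le Y$ when $Y-X$ is positive semidefinite.
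Throughout, $A_1,\dots,A_m$ are elements of $\mathbb{P}$, and
$w_1,\dots,w_m$ are nonnegative weights with sum $1$.

The \emph{Wasserstein mean} $\Omega$ is the point of $\mathbb{P}$ that
minimizes $\sum_j w_jd^2(X,A_j)$, where
$d^2(A,B)=\tr(A+B)-2\tr(A^{1/2}BA^{1/2})^{1/2}$. Equivalently
\cite{ac,bjl0}, it is the only solution in $\mathbb{P}$ of
\begin{equation}
\Omega=\sum_{j=1}^m w_j\big(\Omega^{1/2}A_j\Omega^{1/2}\big)^{1/2}.
\label{eqW}
\end{equation}
If $d$ is replaced by $\delta(A,B)=\|\log A^{-1/2}BA^{-1/2}\|_2$,
where $\|X\|_2^2=\tr X^*X$, the minimizer is the \emph{Cartan mean}
$G$. It is the only solution in $\mathbb{P}$ of
\begin{equation}
\sum_{j=1}^m w_j\log\big(G^{-1/2}A_jG^{-1/2}\big)=0;
\label{eqG}
\end{equation}
see \cite{bh,mo}. These two equations are all that we shall need to
know about $\Omega$ and $G$. The \emph{log Euclidean mean} is
\begin{equation}
L=\exp\Big(\sum_{j=1}^m w_j\log A_j\Big).
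\label{eqL}
\end{equation}

For a Hermitian matrix $X$, let
$\lambda(X)=(\lambda_1(X),\dots,\lambda_n(X))$ list its eigenvalues in
decreasing order. For $X,Y\in\mathbb{P}$, the \emph{weak log
majorization} $\lambda(X)\prec_{w\log}\lambda(Y)$ means that
\[
\prod_{i=1}^k\lambda_i(X)\le\prod_{i=1}^k\lambda_i(Y),
\qquad 1\le k\le n.
\]
When also $\det X=\det Y$, it is called \emph{log majorization} and
written $\lambda(X)\prec_{\log}\lambda(Y)$. The same inequalities with
sums in place of products define the \emph{weak majorization}
$\lambda(X)\prec_w\lambda(Y)$.

Our purpose is to give a simpler proof of the main theorem of Bhatia,
Jain and Lim \cite{bjl}. Its first half goes back to Hiai and Petz
\cite{hp}, and for $m=2$ to Ando and Hiai \cite{ah}.

\begin{thm}\label{thm1}
For all $A_1,\dots,A_m\in\mathbb{P}$ and all weights,
\begin{equation}
\lambda(G)\prec_{\log}\lambda(L)\prec_{w\log}\lambda(\Omega).
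\label{eqmain}
\end{equation}
\end{thm}

The proof in \cite{bjl} reduces both halves to the largest eigenvalue
by means of antisymmetric tensor powers. It then needs the
compatibility of $G$ with these powers, the monotonicity of $G$ in its
variables \cite{ll}, the harmonic and arithmetic bounds for $G$,
Yamazaki's several variable Ando--Hiai inequality \cite{y}, and a
Lie--Trotter formula expressing $L$ as a limit of Cartan means.
Extensions of the two halves may be found in \cite{hl} and \cite{kim}.

None of these tools is used here. We scale the matrices so that the
$k$th eigenvalue of $G$, or of $\Omega$, equals $1$, and cut the
spectrum at that point. The $k$th inequality then follows from
elementary properties of the order $\le$ and the identity
$\tr\log X=\log\det X$. Cutting the spectrum in this way is the device
of Li and Mathias \cite{lm} in their proof of Lidskii's theorem. The
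closest uses of it known to us are by Liu and Cheng \cite{lc} and by
Vuong, Nguyen and Dinh \cite{vnd}; they are described in Section 3.

The other theorem of \cite{bjl} concerns the \emph{power mean}
\[
Q_{1/2}=\Big(\sum_{j=1}^m w_jA_j^{1/2}\Big)^2.
\]
It states that $\|Q_{1/2}\|_p\le\|\Omega\|_p$ for the Schatten norms
with $p=1,\infty$, and also with $p=2$ if $m=2$. Conjecture 1 of that
paper asks for the same inequality in every unitarily invariant norm.
We have not found a proof of it in the literature, and our argument
supplies one with little extra work.

\begin{thm}\label{thm2}
For all $A_1,\dots,A_m\in\mathbb{P}$ and all weights,
\begin{equation}
\lambda(Q_{1/2})\prec_w\lambda(\Omega).
\label{eqconj}
\end{equation}
Hence $|||Q_{1/2}|||\le|||\Omega|||$ for every unitarily invariant
norm.
\end{thm}

\section{Proofs}

We use the following textbook facts \cite{bhatia}. If $0<X\le Y$, then
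$Y^{-1}\le X^{-1}$, $\log X\le\log Y$ and $X^{1/2}\le Y^{1/2}$. If
$X\le Y$ are Hermitian, then $\lambda_i(X)\le\lambda_i(Y)$ for all
$i$. If $X$ is Hermitian and $P$ is an orthogonal projection of rank
$k$, then $\tr PX\le\sum_{i=1}^k\lambda_i(X)$.

Multiplying every $A_j$ by $c>0$ multiplies each of the four means by
$c$. So in proving the $k$th inequality between two of them we are
free to assume that one of them has $k$th eigenvalue $1$.

One preliminary observation is needed, and only for the first half of
Theorem \ref{thm1}. It is a logarithmic form of Hansen's inequality
\cite{han}; compare \cite[Section 2]{lc}.

\begin{prop}\label{prop3}
Let $X\in\mathbb{P}$, let $K\ge I$, and let $P$ be an orthogonal
projection with $KP=P$. Then
\[
\tr P\log(KXK)\le\tr P\log X.
\]
\end{prop}

\begin{proof}
For $t\ge0$ we have $KXK+tI\le K(X+tI)K$, because $K^2\ge I$. Invert
this, and use $K^{-1}P=PK^{-1}=P$, to get
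\[
\tr P(KXK+tI)^{-1}\ge\tr PK^{-1}(X+tI)^{-1}K^{-1}=\tr P(X+tI)^{-1}.
\]
Now apply the formula
$\log x=\int_0^\infty\big[(1+t)^{-1}-(x+t)^{-1}\big]\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with $G$ and $L$. Put $B_j=G^{-1/2}A_jG^{-1/2}$, so that
$\sum_jw_j\log B_j=0$ by \eqref{eqG}. The trace of this equation gives
$\det G=\det L$.

Fix $k$. After scaling and a unitary change of basis,
$G=\diag(g_1,\dots,g_n)$ with $g_1\ge\dots\ge g_n$ and $g_k=1$. Let
$P$ be the projection onto the first $k$ coordinates, let
$P^\perp=I-P$, and put
\[
C=\diag(g_1,\dots,g_k,1,\dots,1)^{1/2},\quad
D=\diag(1,\dots,1,g_{k+1},\dots,g_n)^{-1/2}.
\]
Then $C\ge I$, $D\ge I$, $CP^\perp=P^\perp$ and $DP=P$. Since
$CG^{-1/2}=D$, we also have $CB_jC=DA_jD$. Two applications of
Proposition \ref{prop3} give
\begin{align}
\log\det C^2+\tr\log B_j
&=\tr\log(CB_jC)\nonumber\\
&=\tr P\log(DA_jD)+\tr P^\perp\log(CB_jC)\nonumber\\
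&\le\tr P\log A_j+\tr P^\perp\log B_j.\label{eqkey}
\end{align}
Multiply by $w_j$ and sum over $j$. The terms containing $\log B_j$
vanish, and we are left with
\begin{equation}
\sum_{i=1}^k\log\lambda_i(G)=\log\det C^2\le\tr P\log L
\le\sum_{i=1}^k\log\lambda_i(L).
\label{eqdiag}
\end{equation}
Thus $\lambda(G)\prec_{\log}\lambda(L)$.

For $L$ and $\Omega$, fix $k$ and scale instead so that
$\lambda_k(\Omega)=1$. By \eqref{eqW}, the positive definite matrices
$T_j=\Omega^{-1/2}(\Omega^{1/2}A_j\Omega^{1/2})^{1/2}\Omega^{-1/2}$
satisfy
\begin{equation}
\sum_{j=1}^m w_jT_j=I,\qquad T_j\Omega T_j=A_j.
\label{eqT}
\end{equation}
Let $K$ be the matrix with the same eigenvectors as $\Omega$ and with
eigenvalues $\lambda_1(\Omega),\dots,\lambda_k(\Omega),1,\dots,1$.
Then $K\ge\Omega$ and $K\ge I$, so
\begin{equation}
T_jKT_j\ge A_j,\qquad T_jKT_j\ge T_j^2.
\label{eqK}
\end{equation}
Put $H_j=\log(T_jKT_j)-2\log T_j$. Its trace is $\log\det K$, and
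$H_j\ge0$ by the second inequality in \eqref{eqK}. The first
inequality, together with $\log x\le x-1$, gives
\[
\log A_j\le H_j+2\log T_j\le H_j+2(T_j-I).
\]
Averaging and using \eqref{eqT}, we find that
$\log L\le H$, where $H=\sum_jw_jH_j\ge0$. Therefore
\[
\sum_{i=1}^k\log\lambda_i(L)\le\sum_{i=1}^k\lambda_i(H)\le\tr H
=\log\det K=\sum_{i=1}^k\log\lambda_i(\Omega).
\]
Thus $\lambda(L)\prec_{w\log}\lambda(\Omega)$.
\end{proof}

For Theorem \ref{thm2} we take square roots in \eqref{eqK} instead of
logarithms.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $k$, scale so that $\lambda_k(\Omega)=1$, and let $T_j$ and $K$ be
as above. Put
\[
S_j=(T_jKT_j)^{1/2},\qquad S=\sum_{j=1}^m w_jS_j.
\]
By \eqref{eqK}, $S_j\ge A_j^{1/2}$ and $S_j\ge T_j$. Hence
$S\ge Q_{1/2}^{1/2}$ and $S\ge I$. Since
$\tr S_jT_j^{-1}S_j=\tr KT_j$, it follows from \eqref{eqT} that
\begin{align*}
0&\le\sum_{j=1}^m w_j\big\|T_j^{-1/2}S_j-T_j^{1/2}S\big\|_2^2\\
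&=\sum_{j=1}^m w_j\big(\tr KT_j-2\tr S_jS+\tr T_jS^2\big)
=\tr K-\tr S^2.
\end{align*}
The last $n-k$ eigenvalues of $S$ are at least $1$, and so
\begin{align*}
\sum_{i=1}^k\lambda_i(Q_{1/2})\le\sum_{i=1}^k\lambda_i(S)^2
&\le\tr S^2-(n-k)\\
&\le\tr K-(n-k)=\sum_{i=1}^k\lambda_i(\Omega).
\end{align*}
This is \eqref{eqconj}. The norm inequality follows by Fan's dominance
theorem \cite[Theorem IV.2.2]{bhatia}.
\end{proof}

\section{Remarks}

The inequality \eqref{eqkey} can be rewritten as
\begin{equation}
\tr P(\log G+\log B)\le\tr P\log(G^{1/2}BG^{1/2}),\qquad B\in\mathbb{P},
\label{eqLC}
\end{equation}
where $P$ projects onto eigenvectors for the $k$ largest eigenvalues
of $G$. This is not new in itself. It is the derivative at $s=0$ of
the inequality
\[
\tr PG^sB^s\le\tr P(G^{1/2}BG^{1/2})^s,\qquad 0\le s\le1,
\]
of Liu and Cheng \cite{lc}. Their proof cuts the spectrum at
$\lambda_k(G)$ and handles the small eigenvalues with Hansen's
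inequality, which corresponds to our step with $D$. For the large
eigenvalues they invoke a log majorization of Bebiano, Lemos and
Provid\^encia, which rests on Furuta's inequality and antisymmetric
tensor powers. For the logarithm, the determinant allows us to pass to
$P^\perp$ and simply repeat the first step. Combining \eqref{eqLC}
with \eqref{eqG} also gives slightly more than Theorem \ref{thm1}
asks: by \eqref{eqdiag}, $\lambda(\log G)$ is already majorized by the
diagonal of $\log L$ in an eigenbasis of $G$.

The matrices $T_j=A_j\#\Omega^{-1}$, where $\#$ is the geometric mean,
are the optimal transport maps from the centered Gaussian measure with
covariance $\Omega$ to those with covariances $A_j$. The equation
$\sum_jw_jT_j=I$ is the starting point in \cite{bjl} too, and an
inequality of the form $\sum_jw_j\log T_j\le0$ is used in \cite{kim}.
Our estimate through $H_j$ amounts to a proof that
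$\lambda(\log A_j-\log T_j^2)$ is majorized by
$\lambda(\log T_j^{-1}A_jT_j^{-1})=\lambda(\log\Omega)$. This is the
exponential metric increasing property for unitarily invariant norms
\cite{emi}. The gain over \cite{bjl} comes from comparing $L$ with
$\Omega$ in this way, without passing through the Cartan mean.

Vuong, Nguyen and Dinh \cite[Lemma 4.1]{vnd} use the same truncation
$K$ to show that $\lambda(\Phi(X))\prec_w\lambda(X)$ for every order
preserving, homogeneous and unital map $\Phi$ on $\mathbb{P}$ that
does not increase the trace. With this and the transport maps, they
prove for $m=2$ that the Heron mean
$w_1^2A_1+w_2^2A_2+2w_1w_2(A_1\#A_2)$ is weakly majorized by $\Omega$.
The proof of Theorem \ref{thm2} follows the same scheme for the map
\[
\Phi(X)=\Big(\sum_{j=1}^m w_j(T_jXT_j)^{1/2}\Big)^2,
\]
which sends $\Omega$ to $Q_{1/2}$. It is enough there that
$\Phi(X)^{1/2}$ be order preserving in $X$.

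Finally, the case $m=2$, $w_1=w_2=1/2$ of Theorem \ref{thm2}, together
with the formula for $\Omega$ in \cite[(5)]{bjl}, shows that
\[
|||A+B+A^{1/2}B^{1/2}+B^{1/2}A^{1/2}|||
\le|||A+B+(AB)^{1/2}+(BA)^{1/2}|||
\]
for all $A,B\in\mathbb{P}$ and all unitarily invariant norms.

\begin{thebibliography}{99}

\bibitem{ac} M. Agueh and G. Carlier, \emph{Barycenters in the
Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{ah} T. Ando and F. Hiai, \emph{Log majorization and
complementary Golden--Thompson type inequalities}, Linear Algebra
Appl. 197/198 (1994), 113--131.

\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{emi} R. Bhatia, \emph{On the exponential metric increasing
property}, Linear Algebra Appl. 375 (2003), 211--220.

\bibitem{bh} R. Bhatia and J. Holbrook, \emph{Riemannian geometry and
matrix geometric means}, Linear Algebra Appl. 413 (2006), 594--618.

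\bibitem{bjl0} R. Bhatia, T. Jain and Y. Lim, \emph{On the
Bures--Wasserstein distance between positive definite matrices}, Expo.
Math. 37 (2019), 165--191.

\bibitem{bjl} R. Bhatia, T. Jain and Y. Lim, \emph{Inequalities for
the Wasserstein mean of positive definite matrices}, Linear Algebra
Appl. 576 (2019), 108--123; arXiv:1803.03357.

\bibitem{han} F. Hansen, \emph{An operator inequality}, Math. Ann. 246
(1980), 249--250.

\bibitem{hl} F. Hiai and Y. Lim, \emph{Log-majorization and
Lie--Trotter formula for the Cartan barycenter on probability measure
spaces}, arXiv:1609.08909.

\bibitem{hp} F. Hiai and D. Petz, \emph{Riemannian metrics on positive
definite matrices related to means. II}, Linear Algebra Appl. 436
(2012), 2117--2136.

\bibitem{kim} S. Kim, \emph{Parameterized Wasserstein mean with its
properties}, arXiv:1904.09385.

\bibitem{ll} J. Lawson and Y. Lim, \emph{Monotonic properties of the
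least squares mean}, Math. Ann. 351 (2011), 267--279.

\bibitem{lm} C.-K. Li and R. Mathias, \emph{The
Lidskii--Mirsky--Wielandt theorem -- additive and multiplicative
versions}, Numer. Math. 81 (1999), 377--413.

\bibitem{lc} P.-C. Liu and H.-C. Cheng, \emph{On Araki-type trace
inequalities}, arXiv:2507.05242.

\bibitem{mo} M. Moakher, \emph{A differential geometric approach to
the geometric mean of symmetric positive-definite matrices}, SIAM J.
Matrix Anal. Appl. 26 (2005), 735--747.

\bibitem{vnd} T. D. Vuong, A. T. Nguyen and T. H. Dinh,
\emph{Heron--Wasserstein majorization inequalities for spectral and
Kubo--Ando geometric means}, arXiv:2605.26141.

\bibitem{y} T. Yamazaki, \emph{The Riemannian mean and matrix
inequalities related to the Ando--Hiai inequality and chaotic order},
Oper. Matrices 6 (2012), 577--588.

\end{thebibliography}

\end{document}
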